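# The Floquet–Magnus expansion of open many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For closed lattice systems under fast periodic driving, the Floquet–Magnus expansion describes local observables with an error independent of the volume. For open systems, its truncations are generally not of Lindblad form, and the available error bounds become void in the thermodynamic limit. We prove that the expansion nevertheless remains valid for all short-range periodic Lindbladians in any dimension. At optimal truncation, the error is exponentially small in the driving frequency for exponentially long times, uniformly in the volume and in the initial state. The proof rests on a stability theorem for Lindblad dynamics under perturbations that destroy complete positivity. If the averaged generator is rapidly mixing, the expansion also determines the periodic steady states up to a stretched-exponential error. Two examples mark the limits of the theory: a driven qutrit for which no choice of micromotion restores the Lindblad form, and a spin lattice whose truncated dynamics blows up in finite time in the thermodynamic limit.

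## 1 Introduction

Periodic driving and engineered dissipation are two standard ways of steering a quantum many-body system, and experiments often combine them. In the Markovian regime the dynamics is then generated by a time-periodic Lindbladian [13]. When the period $T$ is short, one would like to replace this generator by a time-independent one. The usual candidate is a truncation of the Floquet–Magnus (FM) expansion [2, 6].

For closed systems this replacement has a rigorous foundation. The FM series is not expected to converge in the thermodynamic limit, but a truncation at an order proportional to $1/T$ is exponentially accurate [9]. Abanin, De Roeck, Ho and Huveneers [1] constructed an effective Hamiltonian that reproduces local observables for almost exponentially long times, with constants independent of the volume. These arguments use that the effective dynamics is unitary.

For open systems the corresponding property fails, because commutators of Lindbladians need not be Lindbladians. Complete positivity can be restored in some cases, by adding higher-order terms [7] or by passing to a rotating frame [16]. For time-independent dissipators, the first-order van Vleck generator has Lindblad form [8]. However, Mizuta, Takasan and Kawakami [11] showed that the FM truncations of generic interacting systems do not. The semigroup generated by such a truncation can have a norm exponentially large in the volume. The Lieb–Robinson bounds [14, 15] and the stability theory [5] for open systems assume contractivity and do not apply to it. Two questions therefore arise. Does the FM expansion describe an open many-body system at fixed frequency and arbitrary size? And, as asked by Schnell, Eckardt and Denisov [17], does a high-frequency expansion lead to an effective generator of Lindblad form?

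The strongest estimate known to us on the first question is due to Wang et al. [18]. For product formulas of few-body Lindbladians on $N$ sites, they bound the error of the $n$th truncation over one step by $O(Ne^{-n})$, provided that $nT$ is small and $Ne^{-n}\lesssim 1$. This requires the frequency to grow with the volume. Combined with a Lieb–Robinson bound for the exact evolution, it justifies the FM dynamics of a sufficiently small box around an observable, but it does not control the FM dynamics of a large system.

In this work we answer the first question affirmatively and the second, in general, negatively. We first show that local Lindblad dynamics is stable under arbitrary small local perturbations, on a time scale independent of the volume (Theorem A). We deduce the open-system counterpart of the theorem of [1] (Theorem B), and apply it to periodic steady states (Theorem C). We then show that the loss of the Lindblad form cannot be avoided (Theorem D), and that the restriction on the time cannot be dropped (Theorem E).

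The main step is a resummation of the Dyson series around a minimal causal skeleton. This idea goes back to Chen and Lucas [4]. McDonough, Yin, Lucas and Zhang [10] used it to prove that, under Hamiltonian dynamics, operators of large support are exponentially suppressed in their volume. We prove a bound of this type for generators that are not even contractive. The suppression then outweighs the exponential growth of the norm, which yields a bound uniform in the size of the system.

Section 2 contains the setting and the main results. Section 3 proves the stability theorem, and Section 4 applies it to the FM expansion. Section 5 treats steady states, and Section 6 presents the two examples.

## 2 Main results

Throughout, $V$ is a finite subset of $\mathbb Z^d$ with a copy of $\mathbb C^q$ at each site. For $X\subseteq V$, we write $\mathcal A_X\subseteq\mathcal A_V$ for the observables supported in $X$, with the operator norm. We work in the Heisenberg picture and fix $\kappa>0$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $\kappa$ and may change from line to line.

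### 2.1 General setting

**Definition 2.1.** An *interaction* is a family $\Phi=(\Phi_X)$ of linear maps $\Phi_X:\mathcal A_X\to\mathcal A_X$ with $\Phi_X(\mathbb 1)=0$, indexed by the nonempty connected sets $X\subseteq V$. Its norm is
$$
\|\Phi\|_\kappa=\max_{x\in V}\sum_{X\ni x}e^{\kappa|X|}\,\|\Phi_X\|_{\rm cb},
$$
where $\|\cdot\|_{\rm cb}$ is the completely bounded norm. It is a *Lindblad interaction* if each $\Phi_X$ has the form
$$
A\mapsto i[H,A]+\sum_j\Big(V_j^*AV_j-\tfrac12\{V_j^*V_j,A\}\Big),\qquad H=H^*.
$$

We let $\Phi_X$ act on $\mathcal A_V$ as $\Phi_X\otimes{\rm id}$, and we also write $\Phi$ for the operator $\sum_X\Phi_X$. Note that $\Phi_X$ annihilates $\mathcal A_S$ whenever $S\cap X=\emptyset$. For a bounded measurable family of interactions $G(t)$, we define $\Lambda_G(t)$ by
$$
\partial_t\Lambda_G(t)=\Lambda_G(t)\,G(t),\qquad \Lambda_G(0)={\rm id}.
$$
For Lindblad interactions, $\Lambda_G(t)$ is unital and completely positive, hence a contraction.

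**List of properties A.** Let $(L(s))_{s\in\mathbb R}$ be a measurable family of interactions, and let $J>0$.

- **A.1.** Each $L(s)$ is a Lindblad interaction.
- **A.2.** $\|L(s)\|_\kappa\le J$ for all $s$.
- **A.3.** $L(s+1)=L(s)$ for all $s$.

These properties cover all bounded finite-range drives, including piecewise constant ones and those in which the dissipators are driven. Errors will be measured by the space-time volume of the light cone of a nonempty set $S\subseteq V$,
$$
\mathcal V(S,t)=t\,|S|\,(1+Jt+\log|S|)^d .
$$

**Theorem A** (see Section 3). *Let $L$ satisfy A.1 and A.2, and let $R(s)$ be any measurable family of interactions with $\|R(s)\|_\kappa\le\varepsilon$. If $\varepsilon\,\mathcal V(S,t)\le c$, then*
$$
\|\Lambda_{L+R}(t)A-\Lambda_L(t)A\|\le C\,\varepsilon\,\mathcal V(S,t)\,\|A\|\qquad\text{for all }A\in\mathcal A_S .
$$

No positivity or Hermiticity is required of $R$.

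We now turn to periodic driving. Let $\Lambda^{(T)}(t)$ be the evolution generated by $L(t/T)$. Define $b_j$ by $x/(1-e^{-x})=\sum_{j\ge0}b_jx^j$. The Magnus terms [2] are given, for $s\in[0,1]$, by $\Omega_k(0)=0$, $\dot\Omega_1=L$ and
$$
\dot\Omega_k=\sum_{j=1}^{k-1}b_j\sum_{\substack{k_1+\dots+k_j=k-1\\ k_i\ge1}}{\rm ad}_{\Omega_{k_1}}\cdots{\rm ad}_{\Omega_{k_j}}L,\qquad k\ge2. \tag{2.1}
$$
The FM generator of order $n$ is $F_n=\sum_{k=0}^nT^k\,\Omega_{k+1}(1)$. In particular,
$$
F_0=\bar L=\int_0^1L(s)\,ds,\qquad F_1=\bar L+\frac T2\int_0^1\!\!\int_0^s[L(s'),L(s)]\,ds'\,ds .
$$
For $t=(m+s)T$ with $m\in\mathbb N_0$ and $s\in[0,1)$, the FM evolution is
$$
\Lambda_n^{(T)}(t)=e^{mTF_n}\exp\Big(\sum_{k=1}^{n+1}T^k\Omega_k(s)\Big).
$$
At stroboscopic times $t\in T\mathbb N_0$ it equals $e^{tF_n}$.

**Theorem B** (see Section 4). *Let $L$ satisfy A.1–A.3, and let $A\in\mathcal A_S$.*

*(i) Suppose that $100(n+1)JT\le\kappa$, and put $\varepsilon_n=5J\,\big(100(n+1)JT/\kappa\big)^{n+1}$. If $\varepsilon_n\mathcal V(S,t)\le c$, then*
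$$
\|\Lambda^{(T)}(t)A-\Lambda^{(T)}_n(t)A\|\le C\,\varepsilon_n\,\mathcal V(S,t)\,\|A\| .
$$

*(ii) Suppose that $JT$ is below a threshold depending only on $d$ and $\kappa$, and put $n_*=\lfloor\kappa/(100eJT)\rfloor-1$. Then*
$$
\|\Lambda^{(T)}(t)A-e^{tF_{n_*}}A\|\le e^{-c/(JT)}\|A\|
$$
*for all $t\in T\mathbb N_0$ such that $Jt\le e^{c/(JT)}$, provided that $|S|\le e^{c/(JT)}$.*

The constants depend neither on $V$ nor on $q$. Since the estimates hold in operator norm, they apply to every initial state.

### 2.2 Rapidly mixing systems

Dissipative Floquet engineering is mostly concerned with steady states [8], which lie outside any finite time window. To reach them, we impose a local form of the rapid mixing condition of [5], on the averaged generator only. Put ${\rm osc}(A)=\min_{a\in\mathbb C}\|A-a\mathbb 1\|$.

**List of properties B.** Let $M,p,\Delta>0$.

- **B.1.** For all $S\subseteq V$, $A\in\mathcal A_S$ and $t\ge0$,
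$$
{\rm osc}(e^{t\bar L}A)\le M(1+{\rm diam}\,S)^p\,e^{-\Delta t}\|A\| .
$$

**Theorem C** (see Section 5). *Let $L$ satisfy A.1–A.3 and B.1, and let $S\subseteq V$. There are $T_0,C'>0$, depending only on $d,\kappa,J,M,p,\Delta$ and ${\rm diam}\,S$, such that the following holds for $T\le T_0$. There is a time $t_*\in T\mathbb N$ with $t_*\le C'T^{-1/(d+1)}\log(1/T)$ such that, for every $A\in\mathcal A_S$ and every state $\rho$,*
$$
\big\|\Lambda^{(T)}(t)A-\rho\big(e^{t_*F_{n_*}}A\big)\mathbb 1\big\|\le C'\exp\big(-T^{-1/(d+1)}\big)\|A\|
$$
*for all $t\in T\mathbb N$ with $t\ge t_*$.*

Thus all periodic steady states agree on $A$ up to this error, and the FM generator computes their common value. We do not assume that the driven system is itself rapidly mixing; on the stability of that property, see [12].

### 2.3 Limits of the effective description

Different high-frequency expansions distribute the corrections differently between a generator and a periodic micromotion. One might hope that some choice makes the generator a Lindbladian. The next result rules this out already at first order.

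**Theorem D** (see Section 6.1). *There is a periodic Lindbladian on a single qutrit with the following property. For each small $T$, let $\mathcal M_T$ be any time-independent Lindbladian, and let $K_T(t)$ be any $T$-periodic family of linear maps with $\sup_t\|K_T(t)-{\rm id}\|=O(T)$. Then*
$$
\liminf_{T\to0}\ \frac1T\sup_{0\le t\le1}\big\|\Lambda^{(T)}(t)-K_T(0)^{-1}e^{t\mathcal M_T}K_T(t)\big\|>0 .
$$

The average $\bar L$ already achieves the error $O(T)$, while $F_1$ achieves $O(T^2)$. In this example, therefore, any improvement on plain averaging must leave the class of Lindbladians.

In a closed system the effective dynamics is bounded at all times. For open systems this fails drastically.

**Theorem E** (see Section 6.2). *Let $d\ge2$. There is a translation-invariant nearest-neighbour Lindbladian on qubits, smooth and periodic in time, such that on every cube $V=\{0,\dots,2^k-1\}^d$,*
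$$
\|e^{tF_1}\sigma^3_0\|\ge e^{|V|}\qquad\text{for all }T\le\tfrac12\text{ and }t\ge CT^{-2}\log(1/T).
$$
*Here $\sigma_0^3$ is the third Pauli matrix at the origin.*

Theorem B guarantees the accuracy of $F_1$ up to times of order $T^{-2/(d+1)}$. Theorem E shows that some such restriction is necessary. It does not show that this exponent is optimal.

## 3 Stability beyond complete positivity

Fix $S$ and an integer $\ell\ge1$, and tile $\mathbb Z^d$ with cubes of side $\ell$, called *blocks*. Two blocks are adjacent if their distance in the maximum norm is one. Let $B^+$ be the union of a block $B$ and its adjacent blocks. We call $B$ *near* if $B^+$ meets $S$, and *far* otherwise. There are at most $3^d|S|$ near blocks. Let $W$ be the part of $V$ that they cover; it lies within distance $2\ell$ of $S$.

**Proposition 3.1.** *There are $C_0\ge1$ and $c_0>0$, depending only on $d$ and $\kappa$, with the following property. Let $L$ and $R$ be as in Theorem A, and suppose that*
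$$
\ell\ge C_0(1+Jt+\log|S|),\qquad \varepsilon\, t\,|S|\,\ell^d\le1. \tag{3.1}
$$
*Then every $A\in\mathcal A_S$ satisfies $\|\Lambda_{L+R}(t)A\|\le C\|A\|$. Moreover, there is $A_\emptyset\in\mathcal A_W$ with*
$$
\|\Lambda_{L+R}(t)A-A_\emptyset\|\le C|S|\,e^{-c_0\ell}\|A\| .
$$

We prepare the proof with two lemmas.

### 3.1 Histories and skeletons

Put $G(s)=L(t-s)+R(t-s)$. An *event* is a pair $(X,s)$ with $X\subseteq V$ nonempty and connected, and $s\in[0,t]$. We say that it meets a set if $X$ does. A *history* is a finite set $\omega=\{(X_1,s_1),\dots,(X_k,s_k)\}$ of events with $s_1<\dots<s_k$. We write
$$
G_\omega=G_{X_k}(s_k)\cdots G_{X_1}(s_1),\qquad w(\omega)=\prod_{i}\|G_{X_i}(s_i)\|_{\rm cb}.
$$
Let $\int d\nu(\omega)$ denote summation over $k\ge0$ and $X_1,\dots,X_k$, together with integration over the ordered times. The Dyson series, which converges absolutely since $V$ is finite, reads
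$$
\Lambda_{L+R}(t)A=\int G_\omega A\,d\nu(\omega).
$$
Decomposing a product of two time simplices according to the order of all times gives the standard identity
$$
\int\sum_{\gamma\subseteq\omega}f(\gamma,\omega\setminus\gamma)\,d\nu(\omega)=\iint f(\gamma,\xi)\,d\nu(\gamma)\,d\nu(\xi). \tag{3.2}
$$

A history is *causal* if each of its events meets $S$ or the set of an earlier event. If $\omega$ is not causal, then $G_\omega A=0$, because some factor acts on an observable whose support is disjoint from its own.

Let $\mathcal Y(\omega)$ be the set of far blocks met by events of $\omega$. For a set $\mathcal Y$ of far blocks, put
$$
A_{\mathcal Y}=\int_{\mathcal Y(\omega)=\mathcal Y}G_\omega A\,d\nu(\omega),\qquad W_{\mathcal Y}=W\cup\bigcup_{B\in\mathcal Y}B .
$$
Then $\Lambda_{L+R}(t)A=\sum_{\mathcal Y}A_{\mathcal Y}$, and $A_\emptyset\in\mathcal A_W$.

Write ${\rm first}_\omega(Z)$ for the earliest event of $\omega$ that meets a set $Z$. The *skeleton* ${\rm sk}(\omega)$ is the smallest subset of $\omega$ with the following two properties:

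- it contains ${\rm first}_\omega(B)$ for every $B\in\mathcal Y(\omega)$;
- if it contains an event $(X,s)$ with $X\cap S=\emptyset$, then it contains ${\rm first}_\omega(X)$.

Let $\Gamma_{\mathcal Y}$ be the set of causal histories $\gamma$ with $\mathcal Y(\gamma)=\mathcal Y$ and ${\rm sk}(\gamma)=\gamma$.

**Lemma 3.2.** *For every $\mathcal Y$,*
$$
\|A_{\mathcal Y}\|\le e^{\varepsilon t|W_{\mathcal Y}|}\,\|A\|\int_{\Gamma_{\mathcal Y}}w(\gamma)\,d\nu(\gamma).
$$

*Proof.* Let $\gamma$ satisfy $\mathcal Y(\gamma)=\mathcal Y$ and ${\rm sk}(\gamma)=\gamma$. Let $\mathcal Z(\gamma)$ consist of the blocks of $\mathcal Y$ and of the sets $X$ that occur in $\gamma$ and are disjoint from $S$. Call an event $(X',s')$ *allowed* if $X'\subseteq W_{\mathcal Y}$ and, for every $Z\in\mathcal Z(\gamma)$ met by $X'$, the time $s'$ is later than that of ${\rm first}_\gamma(Z)$.

We claim that a history $\omega\supseteq\gamma$ has skeleton $\gamma$ if and only if all events of $\omega\setminus\gamma$ are allowed. Indeed, the latter condition says exactly that $\mathcal Y(\omega)=\mathcal Y$ and that ${\rm first}_\omega(Z)={\rm first}_\gamma(Z)$ for all $Z\in\mathcal Z(\gamma)$. These equalities hold if ${\rm sk}(\omega)=\gamma$, by the definition of the skeleton. Conversely, they imply that the recursive constructions of ${\rm sk}(\omega)$ and ${\rm sk}(\gamma)$ select the same events. For the same reason, the skeleton of any history is its own skeleton, and it meets the same far blocks as that history.

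We now sort the histories in $A_{\mathcal Y}$ by their skeleton and apply (3.2). For a fixed skeleton $\gamma=\{(X_i,s_i)\}_{i=1}^k$, the integral over the remaining events is a product of Dyson series. It equals
$$
U_\gamma(t,s_k)\,G_{X_k}(s_k)\,U_\gamma(s_k,s_{k-1})\cdots G_{X_1}(s_1)\,U_\gamma(s_1,0)A, \tag{3.3}
$$
where $U_\gamma$ is the propagator whose generator at time $s$ is the sum of $G_X(s)$ over all allowed $(X,s)$.

If $\gamma$ is not causal, it contains an event $(X,s)$ with $X\cap S=\emptyset$ that equals ${\rm first}_\gamma(X)$. No allowed event meets $X$ before time $s$, so (3.3) vanishes.

In the generator of $U_\gamma$, the terms coming from $L$ form a Lindbladian. Those coming from $R$ have total norm at most $\varepsilon|W_{\mathcal Y}|$. Duhamel's formula and Grönwall's inequality give $\|U_\gamma(s',s)\|\le e^{\varepsilon|W_{\mathcal Y}|(s'-s)}$. Hence (3.3) has norm at most $e^{\varepsilon t|W_{\mathcal Y}|}w(\gamma)\|A\|$. ∎

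**Lemma 3.3.** *The set $\Gamma_{\mathcal Y}$ is empty unless every connected component of $\mathcal Y$ is adjacent to a near block. In all cases,*
$$
\int_{\Gamma_{\mathcal Y}}w(\gamma)\,d\nu(\gamma)\le\Big[\ell^d\exp\Big(\frac{2(J+\varepsilon)t}{\kappa}-\frac{\kappa\ell}{2\cdot3^d}\Big)\Big]^{|\mathcal Y|}.
$$

*Proof.* Let $\gamma\in\Gamma_{\mathcal Y}$ and $B\in\mathcal Y$. Start at ${\rm first}_\gamma(B)$, and pass from an event $(X,s)$ to ${\rm first}_\gamma(X)$ as long as $X\cap S=\emptyset$. By causality the times decrease strictly, so this *chain* ends at an event meeting $S$. The history $\gamma$ is the union of the chains of all $B\in\mathcal Y$.

The union of the sets in the chain of $B$ is connected, so it contains a lattice path from $B$ to $S$. This path visits only near blocks and blocks of $\mathcal Y$, which proves the first claim. Since $B^+\cap S=\emptyset$, the path has at least $\ell$ sites in $B^+$. Each site lies in at most $3^d$ of the sets $B^+$. Therefore
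$$
\sum_{(X,s)\in\gamma}|X|\ge3^{-d}\,\ell\,|\mathcal Y|. \tag{3.4}
$$

Enumerate $\mathcal Y=\{B_1,\dots,B_m\}$. Two chains that share an event coincide from that event on. Removing from each chain the events of the previous ones thus partitions $\gamma$ into histories $\gamma_1,\dots,\gamma_m$, each an initial segment of a chain. So $\gamma_j$ is either empty or has the following form: listed by decreasing time, its sets $X_1,X_2,\dots$ satisfy $X_1\cap B_j\ne\emptyset$ and $X_{i+1}\cap X_i\ne\emptyset$.

Let $I_j$ be the integral of $\prod e^{\kappa|X|/2}\|G_X(s)\|_{\rm cb}$ over all histories of this form, including the empty one. By (3.4) and repeated use of (3.2),
$$
\int_{\Gamma_{\mathcal Y}}w\,d\nu\le e^{-\kappa\ell m/(2\cdot3^d)}\prod_{j=1}^mI_j .
$$
Since $|X|\le(2/\kappa)e^{\kappa|X|/2}$, every finite set $Z$ satisfies
$$
\sum_{X:\,X\cap Z\ne\emptyset}|X|\,e^{\kappa|X|/2}\|G_X(s)\|_{\rm cb}\le\frac{2(J+\varepsilon)}{\kappa}\,|Z| .
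$$
For a history with $k$ events, we apply this successively to $X_k,X_{k-1},\dots,X_1$. The ordered times contribute $t^k/k!$. Summing over $k$ gives $I_j\le\ell^de^{2(J+\varepsilon)t/\kappa}$. ∎

### 3.2 Proof of the stability theorem

*Proof of Proposition 3.1.* We have $|W_{\mathcal Y}|\le\ell^d(3^d|S|+|\mathcal Y|)$. Hence (3.1) gives $\varepsilon t|W_{\mathcal Y}|\le3^d+|\mathcal Y|$ and $\varepsilon t\le1$. Put $c_0=\kappa/(4\cdot3^d)$ and $\eta=e^{-c_0\ell}$. Choose $C_0$ so large that (3.1) implies
$$
e\,\ell^d\,e^{2(Jt+1)/\kappa}\le e^{c_0\ell},\qquad 2\cdot45^d\,|S|\,\eta\le1 .
$$
Lemmas 3.2 and 3.3 then yield
$$
\|A_{\mathcal Y}\|\le e^{3^d}\eta^{|\mathcal Y|}\|A\|. \tag{3.5}
$$

If $A_{\mathcal Y}\neq0$, each component of $\mathcal Y$ contains one of the at most $5^d|S|$ far blocks adjacent to a near block. At most $9^{dm}$ connected sets of $m$ blocks contain a given block, as one sees by walking around a spanning tree. Therefore
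$$
\sum_{\mathcal Y\ne\emptyset:\,A_{\mathcal Y}\ne0}\eta^{|\mathcal Y|}\le\Big(1+\sum_{m\ge1}(9^d\eta)^m\Big)^{5^d|S|}-1\le4\cdot45^d\,|S|\,\eta\le2 .
$$
Together with (3.5), this proves both claims. ∎

*Proof of Theorem A.* We may assume $\varepsilon t>0$. Take $\ell=\lceil C_0(1+Jt+\log|S|)\rceil$ and $r=(\varepsilon t|S|\ell^d)^{-1}$. Then $1/r\le(2C_0)^d\varepsilon\,\mathcal V(S,t)$, which is at most one if $c$ is small.

The function $f(z)=\Lambda_{L+zR}(t)A-\Lambda_L(t)A$ is entire, and $f(0)=0$. For $|z|\le r$, the perturbation $zR$ satisfies (3.1), so $\|f(z)\|\le C\|A\|$. The Schwarz lemma gives $\|f(1)\|\le C\|A\|/r$. ∎

## 4 Construction of effective generators

We now show that the FM evolution is generated exactly by a small perturbation of $L$. As in [18], we obtain the perturbation from the derivative of the exponential map. We estimate it in local norms of the kind used in [1], rather than in a global norm.

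### 4.1 Commutators of interactions

The commutator of two interactions is the interaction
$$
[\Phi,\Psi]_Z=\sum_{X\cup X'=Z,\ X\cap X'\ne\emptyset}[\Phi_X,\Psi_{X'}].
$$
Terms with disjoint supports commute, so the associated operator on $\mathcal A_V$ is the ordinary commutator. In particular, (2.1) defines each $\Omega_k(s)$ as an interaction.

**Lemma 4.1.** *Let $\kappa'\ge0$, $\delta>0$ and $j\ge1$. Any iterated commutator $\Theta$ of interactions $\Phi_0,\dots,\Phi_j$, with any bracketing, satisfies*
$$
\|\Theta\|_{\kappa'}\le(2j/\delta)^j\prod_{i=0}^j\|\Phi_i\|_{\kappa'+\delta}.
$$

*Proof.* Let $j=1$. In the sum defining $\|[\Phi,\Psi]\|_{\kappa'}$ at a site $x$, either $x\in X$ or $x\in X'$. The first case contributes at most
$$
2\sum_{X\ni x}|X|\,e^{\kappa'|X|}\|\Phi_X\|_{\rm cb}\,\|\Psi\|_{\kappa'}\le\frac{2}{e\delta}\|\Phi\|_{\kappa'+\delta}\|\Psi\|_{\kappa'}.
$$
The second case is symmetric, and $4/e\le2$. For general $j$, apply this estimate to each of the $j$ brackets with $\delta/j$ in place of $\delta$. The nesting depth is at most $j$. ∎

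**Lemma 4.2.** *Under A.2, the norms $\|\Omega_k(s)\|_{\kappa/2}$ and $\|\dot\Omega_k(s)\|_{\kappa/2}$ are at most $J(16kJ/\kappa)^{k-1}$ for $s\in[0,1]$.*

*Proof.* By (2.1), both interactions are integrals of iterated commutators of $k$ values of $L$ against signed measures. Since $|b_j|\le1$ and $s\le1$, the total mass of these measures is at most $\mu_k$, where
$$
\mu_1=1,\qquad\mu_k=\sum_{j\ge1}\ \sum_{k_1+\dots+k_j=k-1}\mu_{k_1}\cdots\mu_{k_j}.
$$
These are the Catalan numbers, so $\mu_k\le4^{k-1}$. Now apply Lemma 4.1 with $\kappa'=\delta=\kappa/2$. ∎

### 4.2 The remainder

**Proposition 4.3.** *Assume A.2, A.3 and $100(n+1)JT\le\kappa$. There is a $1$-periodic family of interactions $R(s)$, with $\|R(s)\|_{\kappa/4}\le\varepsilon_n$, such that $\Lambda_n^{(T)}$ is the evolution generated by $L(t/T)+R(t/T)$.*

*Proof.* Put $u_0=\kappa/(100(n+1)J)$. For complex $u$ with $|u|\le u_0$, define
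$$
\Omega(s,u)=\sum_{k=1}^{n+1}u^k\Omega_k(s),\qquad Q(s,u)=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,{\rm ad}_{\Omega(s,u)}^{\,j}\,\dot\Omega(s,u).
$$
By Lemma 4.2, the norms $\|\Omega\|_{\kappa/2}$ and $\|\dot\Omega\|_{\kappa/2}$ are at most $2J|u|$. By Lemma 4.1 and $j^j\le e^jj!$, the $j$th term of $Q$ has $\|\cdot\|_{\kappa/4}$-norm at most
$$
2J|u|\,(16eJ|u|/\kappa)^j\le2J|u|\,2^{-j}.
$$
Thus $Q(s,u)-uL(s)$ is analytic in $u$, with norm at most $5Ju_0$.

The recursion (2.1) states that the untruncated series $\Omega_\infty=\sum_ku^k\Omega_k$ satisfies
$$
\dot\Omega_\infty=\frac{{\rm ad}_{\Omega_\infty}}{1-e^{-{\rm ad}_{\Omega_\infty}}}\,(uL)
$$
as a formal power series in $u$. Applying the inverse series shows that $Q$, formed with $\Omega_\infty$, equals $uL$. The coefficients up to $u^{n+1}$ involve only $\Omega_1,\dots,\Omega_{n+1}$. Hence $Q(s,u)-uL(s)$ vanishes to order $n+2$ at $u=0$.

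Define $R(s)=T^{-1}Q(s,T)-L(s)$ for $s\in[0,1)$, and extend it periodically. The Schwarz lemma gives
$$
\|R(s)\|_{\kappa/4}\le5J(T/u_0)^{n+1}=\varepsilon_n .
$$
Finally, the formula for the derivative of the matrix exponential gives
$$
\partial_se^{\Omega(s,T)}=e^{\Omega(s,T)}Q(s,T)=T\,e^{\Omega(s,T)}\big(L(s)+R(s)\big).
$$
Since $\Omega(0,T)=0$ and $\Omega(1,T)=TF_n$, the claim follows. ∎

*Proof of Theorem B.* Statement (i) follows from Proposition 4.3 and Theorem A, with $\kappa/4$ in place of $\kappa$.

For (ii), the choice of $n_*$ gives $\varepsilon_{n_*}\le5Je^{-(n_*+1)}\le5Je^{-\kappa/(600JT)}$. Take $c=\kappa/(600(d+4))$. In the stated range of $t$ and $|S|$ we then have
$$
\varepsilon_{n_*}\mathcal V(S,t)\le5\cdot3^d\,e^{-2c/(JT)} .
$$
For small $JT$, the claim follows from (i). ∎

**Remark 4.4.** Suppose that $L$ is the restriction to $V$ of an interaction on $\mathbb Z^d$. Then $R_X$ does not depend on $V\supseteq X$, and $A_{\mathcal Y}$ does not depend on $V$ once $V$ is large. By (3.5) and dominated convergence, $\Lambda_n^{(T)}(t)A$ has a thermodynamic limit throughout the window of Theorem B.

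## 5 Periodic steady states

*Proof of Theorem C.* In this proof, constants may depend on all the parameters listed in the theorem. Write $\Lambda=\Lambda^{(T)}$ and assume $\|A\|=1$. Let $\tau$ be the smallest element of $T\mathbb N$ with $\Delta\tau\ge(p+1)\log(1/T)$, and put
$$
m=\lceil2T^{-1/(d+1)}\rceil,\qquad t_*=m\tau,\qquad \ell=\big\lceil C_0(1+Jt_*+\log|S|)+m/c_0\big\rceil .
$$
Both $t_*$ and $\ell$ are $O(T^{-1/(d+1)}\log(1/T))$. Proposition 3.1 with $R=0$ provides observables $A_j\in\mathcal A_W$ such that
$$
\|\Lambda(j\tau)A-A_j\|\le C2^{-m},\qquad0\le j\le m. \tag{5.1}
$$
Here $W$ does not depend on $j$, and it satisfies ${\rm diam}\,W\le C\ell$ and $|W|\le C\ell^d$.

Let $A'\in\mathcal A_W$. Property B.1 and Theorem B(i) with $n=0$ give
$$
{\rm osc}(\Lambda(\tau)A')\le C\Big(\ell^p\,T^{p+1}+T\ell^d\log^{d+1}(1/T)\Big)\|A'\| .
$$
The bracket tends to zero with $T$, which also verifies the hypothesis of Theorem B(i). We may subtract any multiple of $\mathbb 1$ from $A'$, since $\Lambda(\tau)$ is unital. For small $T$ we obtain
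$$
{\rm osc}(\Lambda(\tau)A')\le\tfrac12\,{\rm osc}(A'),\qquad A'\in\mathcal A_W. \tag{5.2}
$$

Put $o_j={\rm osc}(\Lambda(j\tau)A)$. Since $\Lambda(j\tau)=\Lambda(\tau)^j$ and $\Lambda(\tau)$ is a contraction, (5.1) and (5.2) give $o_{j+1}\le\frac12o_j+C2^{-m}$. Hence $o_m\le C2^{-m}$.

For every state $\rho$, this implies $\|\Lambda(t_*)A-\rho(\Lambda(t_*)A)\mathbb 1\|\le2o_m$. By Theorem B(ii), replacing $\rho(\Lambda(t_*)A)$ with $\rho(e^{t_*F_{n_*}}A)$ costs at most $e^{-c/T}$. As $2^{-m}\le\exp(-T^{-1/(d+1)})$, the claim holds at $t=t_*$. For later $t\in T\mathbb N$, apply the unital contraction $\Lambda(t-t_*)$. ∎

## 6 Examples

### 6.1 A driven three-level cycle

On $\mathbb C^3$, with indices modulo $3$, let
$$
V_j=|j+1\rangle\langle j|,\qquad D_j(A)=V_j^*AV_j-\tfrac12\{V_j^*V_j,A\}.
$$
Let $L(s)$ equal $3D_2$, $3D_1$ and $3D_0$, in this order, on the three thirds of the period. Then $\bar L=D_0+D_1+D_2$ and
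$$
F_1=\bar L+\tfrac T2\big([D_2,D_1]+[D_2,D_0]+[D_1,D_0]\big).
$$

*Proof of Theorem D.* Let $U=V_0+V_1+V_2$ be the cyclic shift, and let $\mathcal U(A)=U^*AU$. For a linear map $\mathcal G$ on $3\times3$ matrices, put $\varphi(\mathcal G)={\rm Tr}(\mathcal U\mathcal G)$, the trace being taken on this nine-dimensional space. If $\mathcal G(A)=E^*AE'$, then
$$
\varphi(\mathcal G)=\overline{{\rm tr}(EU)}\;{\rm tr}(E'U).
$$
This has three consequences.

1. Since ${\rm tr}\,U=0$, a Lindbladian $\mathcal M$ with jump operators $E_i$ satisfies $\varphi(\mathcal M)=\sum_i|{\rm tr}(E_iU)|^2\ge0$.
2. The map $\mathcal U$ commutes with $\bar L$. Hence $\varphi([\mathcal G,\bar L])=0$ for every $\mathcal G$.
3. We have ${\rm tr}(V_jU)=0$, so $\varphi(\bar L)=0$. In $D_iD_j$, only the term with $E=E'=V_jV_i$ can contribute, because the index must be shifted three times in total. Thus $\varphi(D_iD_j)=\delta_{j,i+1}$, and
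$$
\varphi(F_1)=\tfrac T2(-1+1-1)=-\tfrac T2 .
$$

Suppose that the supremum in the theorem is $o(T)$ along a sequence $T\to0$. By Theorem B with $n=0$, we have $e^{t\mathcal M_T}=e^{t\bar L}+O(T)$ uniformly on $[0,1]$. Write $K=K_T(0)$. There is a fixed $t_0\in(0,1]$ such that, for small $T$ and all $t\le t_0$, both $e^{t\mathcal M_T}$ and $Ke^{tF_1}K^{-1}$ lie within distance $\frac12$ of the identity. On this ball, the power series of the logarithm is Lipschitz. By continuity in $t$, it returns $t\mathcal M_T$ and $tKF_1K^{-1}$, respectively.

At $t_1=T\lfloor t_0/T\rfloor$, Theorem B with $n=1$ gives $e^{t_1\mathcal M_T}=Ke^{t_1F_1}K^{-1}+o(T)$. Taking logarithms, we find
$$
\mathcal M_T=F_1+[K-{\rm id},\bar L]+o(T).
$$
By 2 and 3, $\varphi(\mathcal M_T)=-T/2+o(T)$, which contradicts 1. ∎

### 6.2 A driven spin lattice

Let $V=\{0,\dots,2^k-1\}^d$ and $N=|V|$. On each site, define
$$
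D_x(A)=\tfrac12(\sigma^3_xA\sigma^3_x-A),\qquad H_x(A)=\tfrac i2[\sigma_x^1,A].
$$
For an ordered pair $(x,y)$ of neighbours, let $\Pi_{xy}$ be the channel that measures $\sigma_x^3$ and $\sigma_y^3$, and then flips the spin at $x$ if the one at $y$ points down. In the Heisenberg picture it fixes $\mathbb 1$ and $\sigma^3_y$, exchanges $\sigma^3_x$ with $\sigma_x^3\sigma_y^3$, and annihilates the other Pauli products on $\{x,y\}$. We take
$$
L(s)=\sum_{(x,y)}(\Pi_{xy}-{\rm id})+\sum_x\big((1+a(s))D_x+b(s)H_x\big),
$$
where $a(s)=\cos2\pi s$ and $b(s)=2\sin4\pi s-\sin2\pi s$.

The functions $a$ and $b$ have mean zero, and so do their primitives starting at $s=0$. Hence the commutators with $\bar L$ drop out of $F_1$. Moreover, $\int_0^1a(s)\int_0^sb(s')\,ds'\,ds=1/(4\pi)$. It follows that
$$
F:=F_1=\sum_{(x,y)}(\Pi_{xy}-{\rm id})+\sum_x\big(D_x+\lambda[H_x,D_x]\big),\qquad\lambda=\frac T{4\pi}.
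$$
The map $D_x$ annihilates $\sigma^3_x$ and sends $\sigma_x^2$ to $-\sigma_x^2$, while $[H_x,D_x]$ exchanges $\sigma^2_x$ and $\sigma^3_x$.

Consider the *strings* $P=\bigotimes_xP_x$ with $P_x\in\{\mathbb 1,\sigma^2,\sigma^3\}$. They are orthonormal for the normalised Hilbert–Schmidt product, whose norm is dominated by the operator norm. Their span is invariant under $F$. In this basis, $F$ is a symmetric matrix with nonnegative off-diagonal entries, so $e^{tF}$ has nonnegative entries. The diagonal entries of $F$ are at least $-(2d+1)N$, and the row and column of the identity vanish.

The next lemma says that a single site can seed the whole cube in bounded time, at a cost only exponential in the volume. The same feature of $d\ge2$ underlies Bouch's complex-time singularity [3]. Let $P_*=\bigotimes_x\sigma^3_x$.

**Lemma 6.1.** *If $d\ge2$, every string $P\ne\mathbb 1$ satisfies $\langle P_*,e^{2F}P\rangle\ge(c\lambda)^N$.*

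*Proof.* Let $O$ be the off-diagonal part of $F$. Entrywise, $e^{2F}\ge e^{-2(2d+1)N}e^{2O}$. The number $\langle P_*,e^{2O}P\rangle$ is the integral, over all sequences of transitions from $P$ to $P_*$ at ordered times in $[0,2]$, of the product of the corresponding entries of $O$. We retain two kinds of transition. One turns a $\sigma^2$ into a $\sigma^3$ and has weight $\lambda$. The other turns a $\mathbb 1$ next to a $\sigma^3$ into a $\sigma^3$ and has weight at least one.

We convert all the $\sigma^2$ at arbitrary times in $[0,1]$, which contributes a factor of at least $\lambda^N$. It remains to fill the empty sites during $[1,2]$. We shall assign to each a time window, in such a way that it has a neighbour that is either initially occupied or assigned an earlier window. Every choice of times in these windows then gives a valid sequence. The contribution is therefore at least the product of the window lengths.

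Choose $x_0$ with $P_{x_0}\neq\mathbb 1$. Put $E_j=V\cap2^j\mathbb Z^d$ for $0\le j\le k$, and $E_{k+1}=\{x_0\}$. We proceed in stages $j=k,k-1,\dots,0$. In stage $j$, we join each point of $E_j$ to $E_{j+1}$ by a path in $V$ of length at most $d2^j$. This stage receives a time interval of length $2^{-j-1}$, divided into $d2^j$ consecutive windows of length $4^{-j}/(2d)$. The $r$th site of a path, counted from its end in $E_{j+1}$, is offered the $r$th window. Each empty site takes the earliest window offered to it.

Since $E_0=V$, every empty site receives a window, and its predecessor on the relevant path is the required neighbour. At most $d2^j|E_j|=d2^{-j(d-1)}N$ sites are filled in stage $j$. The product of the window lengths is thus at least
$$
\exp\Big(-dN\sum_{j\ge0}2^{-j(d-1)}\log(2d\,4^j)\Big)\ge e^{-CN},
$$
because $d\ge2$. ∎

*Proof of Theorem E.* Put $h=\lambda/(1+4d)$, and consider the unit vector
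$$
\psi=\bigotimes_x\frac{\mathbb 1+\sigma^3+h\sigma^2}{\sqrt{2+h^2}} .
$$
Each site contributes $(2\lambda h-h^2)/(2+h^2)$ to $\langle\psi,F\psi\rangle$. Each of the at most $2dN$ ordered pairs contributes
$$
\frac4{(2+h^2)^2}-1\ge-\frac{2h^2}{2+h^2}.
$$
Hence $\langle\psi,F\psi\rangle\ge gN$, where $g=\lambda^2/(3(1+4d))$.

Let $\psi'$ be $\psi$ with its identity component removed. Since $F$ is symmetric and annihilates $\mathbb 1$, Jensen's inequality gives
$$
\langle\psi',e^{tF}\psi'\rangle\ge e^{gNt}-1,\qquad t\ge0 .
$$
By Lemma 6.1 and symmetry, every string $P\ne\mathbb 1$ satisfies
$$
\langle P,e^{4F}\sigma_0^3\rangle\ge\langle P,e^{2F}P_*\rangle\langle P_*,e^{2F}\sigma^3_0\rangle\ge(c\lambda)^{2N}.
$$
The entries of $\psi'$ lie in $[0,1]$, so $e^{4F}\sigma_0^3\ge(c\lambda)^{2N}\psi'$ entrywise. For $t\ge4$ we conclude that
$$
\|e^{tF}\sigma_0^3\|\ge\langle\psi',e^{(t-4)F}e^{4F}\sigma_0^3\rangle\ge(c\lambda)^{2N}\big(e^{gN(t-4)}-1\big).
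$$
We may assume $c\lambda\le1$. The right-hand side is then at least $e^N$ as soon as $g(t-4)\ge2+2\log(1/(c\lambda))$. This holds for $t\ge CT^{-2}\log(1/T)$. ∎
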